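\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Co}{\mathrm{C}_0}
\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\title{On the classification of inductive limits of continuous-trace C*-algebras over trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ciuperca, Elliott, and Santiago that the Cuntz semigroup classifies the $\ast$-homomorphisms from an inductive limit of continuous-trace C*-algebras over trees to a C*-algebra of stable rank one. The case of the interval is not assumed.
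\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup can classify $\ast$-homomorphisms between C*-algebras that are not simple and have no nonzero projections. A basic result of this kind, due to Ciuperca, Elliott, and Santiago \cite{CES}, concerns the limits of sequences
\[
A_1\rightarrow A_2\rightarrow A_3\rightarrow\cdots
\]
of separable continuous-trace C*-algebras whose spectra are disjoint unions of trees and trees with a point removed. We call such algebras $A_i$ \emph{building blocks}. Here a tree is a finite contractible CW complex of dimension at most one, and the disjoint unions may be infinite. The purpose of this paper is to give a simpler proof of their result.

The first case to be understood was that of the interval. It was treated by Ciuperca and Elliott \cite{CE}, and then, for a larger class of codomains, by Robert and Santiago \cite{RS}. In \cite{CES}, uniqueness for a tree is deduced from the interval case by an induction in which the root is moved, edges are collapsed and shortened, and two pseudometrics are compared. Existence is obtained there from an interpolation lemma of \cite{RS} and Loring's weak stability theorem, and five permanence properties complete the proof. Robert \cite{Robert} later classified the $\ast$-homomorphisms from inductive limits of one-dimensional noncommutative CW complexes with trivial $\mathrm{K}_1$-group, by means of an augmented invariant $\Cu^\sim$. This gives a second approach to trees, which also starts from the theorem for the interval.

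The theorem that we shall prove is Theorem 1 of \cite{CES}:

\begin{theorem}\label{main}
Let $A$ be the inductive limit of a sequence of building blocks, let $s_A\in A$ be strictly positive, and let $B$ be a C*-algebra of stable rank one. If $\alpha\colon\Cu(A)\to\Cu(B)$ is a Cuntz morphism and $\alpha[s_A]\le[s_B]$ for some positive $s_B\in B$, then $\alpha=\Cu(\phi)$ for some $\ast$-homomorphism $\phi\colon A\to B$. Any two such $\ast$-homomorphisms are approximately unitarily equivalent.
\end{theorem}

The classification of the algebras themselves is a consequence:

\begin{corollary}\label{iso}
Let $A$ and $B$ be inductive limits of sequences of building blocks, with strictly positive elements $s_A$ and $s_B$. Every isomorphism $\Cu(A)\to\Cu(B)$ that takes $[s_A]$ to $[s_B]$ is induced by a $\ast$-isomorphism $A\to B$, which is unique up to approximate unitary equivalence.
\end{corollary}

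Our proof is closest to that of \cite[Theorem 4.1]{CE} for the interval. There a dyadic subdivision gives a finite chain of Hilbert modules, two such chains are matched by approximately extending an isomorphism from each module to the next, and a lift is obtained as the limit of a Cauchy sequence. We take over this plan. Our observation is that the matching can be expressed by two open conditions, one on the isomorphism and one on its inverse (see \eqref{flag}), and that these conditions pass to orthogonal direct sums. The induction then takes a few lines and applies to a tree as it stands, so that no reduction to the interval is needed. For existence, we solve the defining relations exactly by functional calculus, with exactly the prescribed Cuntz classes on a given subdivision. This removes the interpolation lemma, weak stability, and the pseudometrics. Compact trees and finite disjoint unions are covered by the same two arguments, and the only permanence properties left to check are those for stable isomorphism and inductive limits.

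Apart from general properties of the functor $\Cu$ and of stable rank, the proof of Theorem \ref{main} quotes three results: weak cancellation, the computation of the Cuntz semigroup of a one-dimensional space, and the Dixmier--Douady theorem. All three are quoted in \cite{CES} as well. Everything else is proved below, and the auxiliary arguments taken from earlier papers are credited where they occur.

\section{Preliminary notions and results}

\subsection{The Cuntz semigroup}
Let $B$ be a C*-algebra. We write $\widetilde B$ for $B$ with a unit adjoined, and we identify $B$ with the upper left corner of $B\otimes\K$, where $\K$ is the algebra of compact operators on $\ell^2$. Approximate unitary equivalence of maps into $B$ refers to unitaries of $\widetilde B$. For positive $b\in B$ we put $\her(b)=\overline{bBb}$.

For positive elements, $a\preccurlyeq b$ means that $d_n^*bd_n\to a$ for some sequence $(d_n)$. If $a,b\in B$, it does not matter whether the $d_n$ are taken in $B$, in $\widetilde B$, or in $B\otimes\K$. The ordered set associated to this pre-order on the positive elements of $B\otimes\K$ is $\Cu(B)$, and classes are added by adding orthogonal representatives. Increasing sequences in $\Cu(B)$ have suprema, and $[a]=\sup_{\delta>0}[(a-\delta)_+]$. Compact containment, $x\ll[a]$, holds exactly when $x\le[(a-\delta)_+]$ for some $\delta>0$. A Cuntz morphism is a map preserving zero, addition, order, suprema of increasing sequences, and $\ll$.

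The functor $\Cu$ does not distinguish approximately unitarily equivalent maps, takes the inclusion $B\to B\otimes\K$ to an isomorphism, and preserves sequential inductive limits \cite{CEI}. By \cite[Lemma 2.2]{KR}, for positive $a,b\in B$,
\begin{equation}\label{perturb}
\|a-b\|<\delta\quad\Longrightarrow\quad (a-\delta)_+=d^*bd\ \text{ for some }d\in B.
\end{equation}
If $Y$ is a second countable locally compact Hausdorff space of dimension at most one, then the rank function identifies $\Cu(\Co(Y))$ with the ordered semigroup of lower semicontinuous functions $Y\to\{0,1,\dots,\infty\}$ \cite[Theorem 1.1]{RobertCu}. In particular, $[g]=\one_{\{g>0\}}$ for positive $g\in\Co(Y)$.

\subsection{Stable rank one}
A C*-algebra $B$ has stable rank one if the invertible elements are dense in $\widetilde B$. This property passes to $\widetilde B$, to $B\otimes\K$, to hereditary subalgebras, and to inductive limits (see \cite{Rieffel,BP}). Taking the polar decomposition of a nearby invertible element, we see that it implies
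\begin{equation}\label{polar}
\inf\bigl\{\,\bigl\|z-u|z|\bigr\| : u\in\widetilde B\text{ unitary}\,\bigr\}=0\qquad(z\in B).
\end{equation}
It also implies weak cancellation in $\Cu(B)$ (\cite[Theorem 4.3]{RW}; see \cite[Proposition 2.1.3]{Robert} for this formulation):
\begin{equation}\label{cancel}
x+z\ll y+z\quad\Longrightarrow\quad x\le y.
\end{equation}

We regard closed right ideals of $B$ as Hilbert $B$-modules, with inner product $\xi^*\eta$. An \emph{embedding} is a module map that preserves inner products, and an \emph{isomorphism} is a surjective embedding. The next two results are due to Coward, Elliott, and Ivanescu \cite[Theorem 3 and its proof]{CEI}; compare also \cite[Lemma 2 and Proposition 1]{CES}. We include short proofs.

\begin{lemma}\label{extend}
Let $B$ have stable rank one, let $a,b\in B$ be positive, and let $v,w\colon\overline{aB}\to\overline{bB}$ be embeddings. Then there are automorphisms $u_k$ of $\overline{bB}$ such that $u_kv\to w$ pointwise.
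\end{lemma}

\begin{proof}
Put $x=v(a)$ and $y=w(a)$, so that $x^*x=y^*y=a^2$. Then $yx^*\in\her(b)$ and $|yx^*|=xx^*$. By \eqref{polar} there are unitaries $u_k$ in the unitization of $\her(b)$ with $u_kxx^*\to yx^*$. They act on $\overline{bB}$ by left multiplication. Multiplying on the right by $x$ gives $u_kv(a^3)\to w(a^3)$, and $a^3B$ is dense in $\overline{aB}$.
\end{proof}

\begin{proposition}\label{modules}
Let $B$ have stable rank one, and let $a,b\in B$ be positive.

(i) If $a\preccurlyeq b$, then $\overline{aB}$ embeds in $\overline{bB}$, and there is a $\ast$-homomorphism $\gamma\colon\her(a)\to\her(b)$ such that $[(\gamma\otimes\id)(c)]=[c]$ in $\Cu(B)$ for all positive $c\in\her(a)\otimes\K$.

(ii) If $[a]=[b]$, then $\overline{aB}$ and $\overline{bB}$ are isomorphic.
\end{proposition}

\begin{proof}
Put $M=\overline{aB}$ and $N=\overline{bB}$.

(i) Let $a_n=(a-1/n)_+$. By \eqref{perturb} we can write $a_n=d_n^*bd_n$, and then $a_n^{1/2}c\mapsto b^{1/2}d_nc$ defines an embedding $v_n\colon\overline{a_nB}\to N$. Correcting these one after another by Lemma \ref{extend}, we may assume that $\|v_{n+1}a_j-v_na_j\|<2^{-n}$ for $j\le n$. They then converge on $\sum_ja_jB$, and the limit extends to an embedding $v\colon M\to N$. Let $v(a)=Va$ be the polar decomposition in $B^{**}$, and put $\gamma(c)=VcV^*$. For positive $c\in\her(a)\otimes\K$, the element $y=(V\otimes1)c^{1/2}$ of $B\otimes\K$ satisfies $y^*y=c$ and $yy^*=(\gamma\otimes\id)(c)$.

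(ii) We phrase the usual intertwining as a Baire category argument. The map $v\mapsto va$ identifies the embeddings $M\to N$ with the complete metric space $\{x\in N: x^*x=a^2\}$, which is nonempty by (i). An embedding is onto if its range contains $b$. So it suffices to show that the open set $\{v:\dist(b,vM)<\epsilon\}$ is dense for each $\epsilon>0$. Let $v$ and $0<\delta<\epsilon$ be given. By (i) and Lemma \ref{extend}, there is an embedding $w\colon N\to M$ with $\|wva-a\|<\delta$. By Lemma \ref{extend} again, there is an automorphism $u$ of $N$ such that $uvw$ moves $b$ and $va$ by less than $\delta$. Then $\dist(b,uvM)<\delta$ and $\|uva-va\|<2\delta$.
\end{proof}

\subsection{Generators and relations}
By a \emph{forest} we mean a finite disjoint union of trees and trees with a point removed. From now on $Y$ denotes a forest. Each component of $Y$ is either a tree or a tree with an end vertex removed. As its root we take any vertex in the first case, and the missing vertex in the second.

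Orient the edges away from the roots. We let each edge contain its terminal point but not its initial point, and identify it with $(0,1]$. The root of a compact component is counted as one more edge, called \emph{degenerate} and identified with $\{1\}$. With these conventions, the set $\E$ of edges is a partition of $Y$. Write $e\le f$ if the path from the root to the terminal point of $f$ meets $e$. This is a partial order in which the edges below any given edge form a chain. The \emph{successors} of $e$ are the minimal elements of $\{f:f>e\}$.

For $e\in\E$ define $g_e\in\Co(Y)$ and an open set $U_e$ by
\[
g_e(y)=
\begin{cases}
y,& y\in e,\\
1,& y\in f\text{ for some }f>e,\\
0,&\text{otherwise},
\end{cases}
\qquad\quad U_e=\{g_e>0\}=\bigcup_{f\ge e}f.
\]
The family $c_e=g_e$ satisfies the relations
\begin{equation}\label{relations}
\begin{aligned}
&0\le c_e\le1, &\qquad& c_ec_f=c_f\ \text{ if }e<f,\\
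&c_e^2=c_e\ \text{ if $e$ is degenerate}, && c_ec_f=0\ \text{ if $e$ and $f$ are incomparable}.
\end{aligned}
\end{equation}
Except for the degenerate edges, this is the presentation used in \cite[Proposition 2]{CES}.

\begin{proposition}\label{universal}
The functions $g_e$ generate $\Co(Y)$. If elements $c_e$ of a C*-algebra $B$ satisfy \eqref{relations}, then $g_e\mapsto c_e$ extends to a $\ast$-homomorphism $\Co(Y)\to B$.
\end{proposition}

\begin{proof}
Let $Z\subseteq[0,1]^\E$ be the set of scalar solutions of \eqref{relations}. If $0\ne t\in Z$, the edges on which $t$ is nonzero form a chain. If $e$ is the largest of them, then $t_f=1$ for $f<e$ and $t_f=0$ for $f\not\le e$. Thus $t=(g_f(y))_f$ for exactly one $y\in Y$, namely the point $t_e$ of $e$. Hence $y\mapsto(g_f(y))_f$, $\infty\mapsto0$, is a homeomorphism of the compact space $Y\cup\{\infty\}$ onto $Z$. The first assertion now follows from the Stone--Weierstrass theorem. The second follows by functional calculus, since the $c_e$ commute and their joint spectrum lies in $Z$.
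\end{proof}

Let $\E_n$ be the set of edges obtained by cutting each non-degenerate edge of $\E_0=\E$ into $2^n$ equal pieces, each parametrized affinely by $(0,1]$. All of the above applies to $\E_n$. If $e_1<\dots<e_{2^n}$ are the pieces of a non-degenerate edge $e\in\E_0$, then
\begin{equation}\label{average}
g_e=2^{-n}(g_{e_1}+\dots+g_{e_{2^n}}).
\end{equation}

\begin{definition}
Two Cuntz morphisms defined on $\Cu(\Co(Y))$ agree at level $n$ if they take the same value at $[g_e]=\one_{U_e}$ for every $e\in\E_n$.
\end{definition}

Since an edge and its first piece have the same set $U_e$, agreement at level $n$ implies agreement at all lower levels.

\subsection{Continuous-trace C*-algebras}
By the Dixmier--Douady theorem, a separable continuous-trace C*-algebra $A$ with $\mathrm{H}^3(\hat A,\Z)=0$ satisfies $A\otimes\K\cong\Co(\hat A)\otimes\K$ (see \cite[Chapter 5]{RaW}). This applies when the spectrum $\hat A$ is a forest, as the components of a forest are contractible.

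\section{Approximate uniqueness}

We first check that the classes $[g_e]$ determine a Cuntz morphism. The cancellation argument is that of \cite{CE}, \cite[Proposition 2]{RS}, and \cite[Proposition 4]{CES}.

\begin{proposition}\label{determine}
Let $B$ have stable rank one. If two Cuntz morphisms $\alpha,\beta\colon\Cu(\Co(Y))\to\Cu(B)$ agree at every level, then $\alpha=\beta$.
\end{proposition}

\begin{proof}
Every element of $\Cu(\Co(Y))$ is a countable sum of functions $\one_U$ with $U$ open and connected. Such a set $U$ is the union of an increasing sequence of interiors $K^\circ$ of compact connected sets $K\subseteq U$. By symmetry, it is therefore enough to show that $\alpha(\one_{K^\circ})\le\beta(\one_U)$.

Choose $n$ so large that the union $S$ of the edges of $\E_n$ that meet $K$ lies in $U$. The set $K$ contains the arc between any two of its points. Hence there is a least edge $e$ meeting $K$, and if $e\le f\le f'$ and $f'$ meets $K$, then so does $f$. It follows that $V=U_e\setminus S$ is the disjoint union of the sets $U_f$, where $f$ runs over the minimal edges in $V$. In particular $\alpha(\one_V)=\beta(\one_V)$. The sets $K$ and $V$ are disjoint and $g_e$ is bounded away from zero on both, so
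\[
\one_{K^\circ}+\one_V\ll\one_{U_e}\le\one_U+\one_V.
\]
Consequently
\[
\alpha(\one_{K^\circ})+\alpha(\one_V)\ll\alpha(\one_{U_e})=\beta(\one_{U_e})\le\beta(\one_U)+\alpha(\one_V),
\]
and \eqref{cancel} gives the result.
\end{proof}

The following theorem is the main step.

\begin{theorem}\label{unique}
Let $B$ have stable rank one, and let $\phi,\psi\colon\Co(Y)\to B$ be $\ast$-homomorphisms such that $\Cu(\phi)$ and $\Cu(\psi)$ agree at level $n$. Then for every $\epsilon>0$ there is a unitary $u\in\widetilde B$ such that
\[
\|u\phi(g_e)u^*-\psi(g_e)\|\le2^{-n}+2\epsilon\qquad(e\in\E_0).
\]
\end{theorem}

\begin{proof}
For $e\in\E_n$ put $a_e=\phi(g_e)$ and $b_e=\psi(g_e)$. Adjoin to $\E_n$ a least element $o$, and put $a_o=b_o=1\in\widetilde B$. The modules
\[
M_e=\overline{a_e\widetilde B},\qquad N_e=\overline{b_e\widetilde B}
\]
are isomorphic for each $e$, by Proposition \ref{modules}(ii). By \eqref{relations}, as $f$ runs over the successors of $e$, the $M_f$ are mutually orthogonal submodules of $M_e$, and the $N_f$ are mutually orthogonal submodules of $N_e$.

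We claim that for every $e$ there is an isomorphism $w\colon M_e\to N_e$ such that
\begin{equation}\label{flag}
\dist(wa_f,N_f)<\epsilon,\qquad\dist(w^{-1}b_f,M_f)<\epsilon
\end{equation}
for all $f\ge e$. Any isomorphism satisfies \eqref{flag} for $f=e$, so the claim holds when $e$ is maximal. Suppose that it holds for the successors $f_1,\dots,f_r$ of $e$. The direct sum of the corresponding isomorphisms is an isomorphism
\[
w_0\colon\bigoplus_iM_{f_i}\to\bigoplus_iN_{f_i}\subseteq N_e
\]
that satisfies \eqref{flag} for all $f>e$. Its domain is the closed right ideal generated by $\sum_ia_{f_i}$. Apply Lemma \ref{extend} to $w_0$ and the restriction of an arbitrary isomorphism $M_e\to N_e$. We obtain isomorphisms $w_k\colon M_e\to N_e$ that converge to $w_0$ pointwise on its domain. For $\eta$ in the range of $w_0$ we also have
\[
\|w_k^{-1}\eta-w_0^{-1}\eta\|=\|\eta-w_kw_0^{-1}\eta\|\to0.
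\]
So $w=w_k$ satisfies \eqref{flag} for large $k$, and the claim follows by induction.

For $e=o$, the isomorphism $w$ is left multiplication by a unitary $u\in\widetilde B$. Put $a_f'=ua_fu^*$. Suppose that $e,f\in\E_n$ and $g_eg_f=g_f$. Then $1-b_e$ annihilates $N_f$, so $\|(1-b_e)a_f'\|<\epsilon$ by \eqref{flag}, and hence $\|a_f'-b_ea_f'b_e\|<2\epsilon$. Since $b_ea_f'b_e\le b_e$, this gives the first of the inequalities
\begin{equation}\label{order}
a_f'\le b_e+2\epsilon,\qquad b_f\le a_e'+2\epsilon.
\end{equation}
The second follows in the same way from the condition on $w^{-1}$.

If $e\in\E_0$ is degenerate, the required estimate is \eqref{order} with $f=e$. Otherwise, apply \eqref{order} to consecutive pieces $e_j<e_{j+1}$ of $e$. By \eqref{average},
\[
u\phi(g_e)u^*=2^{-n}\sum_{j=1}^{2^n}a_{e_j}'\le2^{-n}\Bigl(1+\sum_{j=1}^{2^n-1}b_{e_j}\Bigr)+2\epsilon\le\psi(g_e)+2^{-n}+2\epsilon,
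\]
and the same holds with $u\phi(g_e)u^*$ and $\psi(g_e)$ interchanged.
\end{proof}

\section{Approximate lifting}

The isomorphisms of the last section were built from the leaves towards the roots. A lift is built in the opposite direction.

\begin{theorem}\label{lift}
Let $B$ have stable rank one, and let $\alpha\colon\Cu(\Co(Y))\to\Cu(B)$ be a Cuntz morphism. For every $n$ there is a $\ast$-homomorphism $\phi\colon\Co(Y)\to B\otimes\K$ such that $\Cu(\phi)$ and $\alpha$ agree at level $n$.
\end{theorem}

\begin{proof}
For $e\in\E_n$ we choose a positive element $b_e\in B\otimes\K$ with $[b_e]=\alpha[g_e]$ and a number $\delta_e>0$. For the minimal edges, take any mutually orthogonal representatives $b_e$. Suppose that $b_e$ has been chosen, and let $f_1,\dots,f_r$ be the successors of $e$. Since $g_e=1$ on the disjoint sets $U_{f_i}$, we have $\sum_i[g_{f_i}]\ll[g_e]$. So there is $\delta_e>0$ with
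\[
\sum_i\alpha[g_{f_i}]\le[(b_e-\delta_e)_+].
\]
If $e$ is degenerate, then $[g_e]\ll[g_e]$, and we require in addition that $[b_e]\le[(b_e-\delta_e)_+]$. By Proposition \ref{modules}(i), applied to a sum of orthogonal representatives of the classes $\alpha[g_{f_i}]$, we can choose the $b_{f_i}$ mutually orthogonal and inside $\her((b_e-\delta_e)_+)$.

Now put $c_e=\min(b_e/\delta_e,1)$, so that $[c_e]=\alpha[g_e]$. By Proposition \ref{universal}, it remains to verify \eqref{relations}. The positive contraction $c_e$ acts as a unit on $\her((b_e-\delta_e)_+)$, which contains $c_f$ for all $f>e$. Two incomparable edges lie at or above two distinct edges that are both minimal or both successors of one edge, so the corresponding elements are orthogonal. Finally, let $e$ be degenerate. The element $h=c_e-c_e^2$ of $\her(b_e)$ is orthogonal to $(b_e-\delta_e)_+$, so
\[
[h]+[b_e]\le[h+(b_e-\delta_e)_+]\le[b_e]\ll[b_e].
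\]
Hence $h=0$ by \eqref{cancel}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{iso}}

\begin{proposition}\label{commutative}
Let $B$ have stable rank one. Every Cuntz morphism $\alpha\colon\Cu(\Co(Y))\to\Cu(B)$ is induced by a $\ast$-homomorphism $\Co(Y)\to B\otimes\K$, which is unique up to approximate unitary equivalence.
\end{proposition}

\begin{proof}
Uniqueness follows from Theorem \ref{unique}, since the $g_e$ with $e\in\E_0$ generate $\Co(Y)$.

By Theorem \ref{lift} there are $\ast$-homomorphisms $\phi_n$ such that $\Cu(\phi_n)$ agrees with $\alpha$, and so with $\Cu(\phi_{n+1})$, at level $n$. By Theorem \ref{unique} we may conjugate them successively so that $\|\phi_{n+1}(g_e)-\phi_n(g_e)\|\le2^{1-n}$ for $e\in\E_0$. They then converge pointwise to a $\ast$-homomorphism $\phi$.

Let $g=g_e$, where $e$ is an edge of any $\E_m$, and let $\delta\in(0,1)$ be a dyadic rational. For large $n$ the set $\{g>\delta\}$ has the form $U_f$ with $f\in\E_n$, and $\|\phi_n(g)-\phi(g)\|<\delta$. So by \eqref{perturb},
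\[
[(\phi(g)-\delta)_+]\le[\phi_n(g)]=\alpha[g],\qquad
\alpha[(g-\delta)_+]=[(\phi_n(g)-\delta)_+]\le[\phi(g)].
\]
Letting $\delta\to0$ gives $[\phi(g)]=\alpha[g]$. Hence $\Cu(\phi)=\alpha$ by Proposition \ref{determine}.
\end{proof}

In the next proof, one computation replaces those of \cite[Lemma 6 and Proposition 5(ii),(v)]{CES}, on which it is modelled.

\begin{proposition}\label{block}
The conclusion of Theorem \ref{main} holds when $A$ is a separable continuous-trace C*-algebra whose spectrum is a forest $Y$.
\end{proposition}

\begin{proof}
Put $C=\Co(Y)$ and $D=C\otimes\K\cong A\otimes\K$. We regard both $C$ and $A$ as corners of $D$, and identify $\Cu(C)$, $\Cu(D)$, and $\Cu(A)$ by means of the inclusions.

Let $\alpha$ be given. By Proposition \ref{commutative} it is induced by some $\theta\colon C\to B\otimes\K$. It is then also induced by $\theta\otimes\id\colon D\to B\otimes\K\otimes\K$, and by the restriction $\theta'$ of this map to $A$. Since $\theta'(s_A)\preccurlyeq s_B$, Proposition \ref{modules}(i) provides a map $\gamma$ from $\her(\theta'(s_A))\supseteq\theta'(A)$ to $\her(s_B)\subseteq B$ that preserves Cuntz classes. Thus $\gamma\circ\theta'\colon A\to B$ induces $\alpha$.

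Now let $\phi,\psi\colon A\to B$ both induce $\alpha$. Using $D\cong A\otimes\K$, extend them to maps $D\to B\otimes\K$, denoted by the same letters. By Proposition \ref{commutative} there are unitaries $u_n$ in the unitization of $B\otimes\K$ with $u_n\phi(c)u_n^*\to\psi(c)$ for all $c\in C$.

Let $F\subseteq A$ be finite and let $\epsilon>0$. Let $p_{ij}$ be the matrix units of $\K$, acting as multipliers of $D=C\otimes\K$. Choose a positive contraction $h$ from an approximate unit of $A$, and then an integer $m$, such that the element $q=h(p_{11}+\dots+p_{mm})h$ of $A$ satisfies $\|qaq-a\|<\epsilon$ for $a\in F$. Put
\[
x_i=hp_{i1},\qquad z_n=\sum_{i=1}^m\psi(x_i)u_n\phi(x_i^*).
\]
Then $z_n\in B$, because $x_i\in h^{1/2}D$ and $B$ is hereditary in $B\otimes\K$. We have $\sum_{i\le m}x_ix_i^*=q$, while $x_i^*x_j$ and $x_i^*ax_j$ belong to $C$ for $a\in A$. Therefore
\begin{align*}
z_n^*z_n&=\sum_{i,j}\phi(x_i)\,u_n^*\psi(x_i^*x_j)u_n\,\phi(x_j^*)\to\phi(q)^2,\\
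z_n\phi(a)z_n^*&=\sum_{i,j}\psi(x_i)\,u_n\phi(x_i^*ax_j)u_n^*\,\psi(x_j^*)\to\psi(qaq).
\end{align*}
By the first line and \eqref{polar}, there are unitaries $w_n\in\widetilde B$ with $z_n-w_n\phi(q)\to0$. By the second, $w_n\phi(qaq)w_n^*\to\psi(qaq)$. Hence $\|w_n\phi(a)w_n^*-\psi(a)\|<2\epsilon$ for all $a\in F$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The spectrum of a building block is second countable, so it is a countable disjoint union of forests. Thus a building block is the limit of an increasing sequence of ideals covered by Proposition \ref{block}. It therefore suffices to show that the conclusion of the theorem passes from separable C*-algebras $A_i$ to their limit $A=\varinjlim(A_i,\rho_{i,j})$. Uniqueness does, because the images of the maps $\rho_{i,\infty}\colon A_i\to A$ increase and have dense union.

For existence we use Elliott's one-sided intertwining, as in \cite[Proposition 5(iv)]{CES}. If $s_i\in A_i$ is strictly positive, then $\alpha[\rho_{i,\infty}(s_i)]\le\alpha[s_A]\le[s_B]$. So $\alpha\circ\Cu(\rho_{i,\infty})$ is induced by some $\phi_i\colon A_i\to B$, and $\phi_j\circ\rho_{i,j}$ is approximately unitarily equivalent to $\phi_i$ for $j>i$. Choose finite sets $F_i\subseteq A_i$ such that $\rho_{i,i+1}(F_i)\subseteq F_{i+1}$ and $\bigcup_{j>i}\rho_{i,j}^{-1}(F_j)$ is dense in $A_i$ for every $i$. Conjugating the $\phi_i$ successively, we may assume that $\phi_{i+1}\circ\rho_{i,i+1}$ is within $2^{-i}$ of $\phi_i$ on $F_i$. Then
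\[
\phi(\rho_{i,\infty}(a))=\lim_j\phi_j(\rho_{i,j}(a))\qquad(a\in A_i)
\]
defines a $\ast$-homomorphism $\phi\colon A\to B$, and $\phi\circ\rho_{i,\infty}$ is approximately unitarily equivalent to $\phi_i$. Hence $\Cu(\phi)\circ\Cu(\rho_{i,\infty})=\alpha\circ\Cu(\rho_{i,\infty})$ for all $i$. Since $\Cu$ preserves inductive limits, $\Cu(\phi)=\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iso}]
For a forest $Y$ the algebra $\Co(Y)$ has stable rank one, since $Y\cup\{\infty\}$ has dimension at most one \cite{Rieffel}. Hence so do $A$ and $B$. By Theorem \ref{main}, the given isomorphism and its inverse lift to maps $\phi\colon A\to B$ and $\psi\colon B\to A$, and both compositions are approximately unitarily equivalent to the identity. For separable C*-algebras, this implies that $\phi$ is approximately unitarily equivalent to a $\ast$-isomorphism \cite[Theorem 3 and Section 4.3]{Elliott}. Uniqueness is part of Theorem \ref{main}.
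\end{proof}

\subsection{Remarks}
The proof of Proposition \ref{block} uses nothing about $C$ except its separability and the conclusion of Proposition \ref{commutative}. By Theorem \ref{main}, applied with codomain $B\otimes\K$, that conclusion holds for every inductive limit of a sequence of building blocks. So Theorem \ref{main} extends to all C*-algebras stably isomorphic to such a limit. This includes the full hereditary subalgebras considered at the end of \cite{CES}.

\begin{thebibliography}{99}

\bibitem{BP}
L. G. Brown and G. K. Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. \textbf{469} (1995), 113--147.

\bibitem{CE}
A. Ciuperca and G. A. Elliott, \emph{A remark on invariants for C*-algebras of stable rank one}, Int. Math. Res. Not. IMRN (2008), no.~5, Art. ID rnm158; arXiv:0707.2220.

\bibitem{CES}
A. Ciuperca, G. A. Elliott, and L. Santiago, \emph{On inductive limits of type I C*-algebras with one-dimensional spectrum}, Int. Math. Res. Not. IMRN (2011), no.~11, 2577--2615. Numbering as in arXiv:1004.0262.

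\bibitem{CEI}
K. T. Coward, G. A. Elliott, and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

\bibitem{Elliott}
G. A. Elliott, \emph{Towards a theory of classification}, Adv. Math. \textbf{223} (2010), 30--48.

\bibitem{KR}
E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{RaW}
I. Raeburn and D. P. Williams, \emph{Morita equivalence and continuous-trace C*-algebras}, Mathematical Surveys and Monographs, vol.~60, American Mathematical Society, Providence, RI, 1998.

\bibitem{Rieffel}
M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. (3) \textbf{46} (1983), 301--333.

\bibitem{Robert}
L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836. Numbering as in arXiv:1007.1964.

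\bibitem{RobertCu}
L. Robert, \emph{The Cuntz semigroup of some spaces of dimension at most two}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 22--32. Numbering as in arXiv:0711.4396.

\bibitem{RS}
L. Robert and L. Santiago, \emph{Classification of C*-homomorphisms from $\mathrm{C}_0(0,1]$ to a C*-algebra}, J. Funct. Anal. \textbf{258} (2010), 869--892. Numbering as in arXiv:0905.0680.

\bibitem{RW}
M. R{\o}rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\end{thebibliography}

\end{document}
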